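\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\lam}{\lambda}
\newcommand{\Mc}{M_{H^\pm}}
\newcommand{\mgg}{\mu_{\gamma\gamma}}

\title{Inert Doublet Model in the light of the diphoton rate:\\ mass limits without astrophysical input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive limits on the spectrum of the Inert Doublet Model in closed form. We first show that the familiar bound $M_H\gtrsim45\GeV$ from the relic density has a gap at eV masses. We then determine, at leading order, the exact maximum of the Higgs diphoton signal strength for a light dark scalar $H$. A Gaussian combination of ATLAS and CMS data gives $M_H>62\GeV$ at one-sided 95\% CL ($57\GeV$ at $2\sigma$), for any cosmological history. The same data require $\Mc-M_H<240\GeV$ ($355\GeV$ at $2\sigma$). We also apply these limits to the standard benchmarks.
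\end{abstract}

\section{Introduction}

The Inert Doublet Model (IDM) adds to the Standard Model (SM) a scalar doublet which is odd under an unbroken $Z_2$ symmetry \cite{DM,BHR}. Its lightest component $H$ is stable and can contribute to dark matter. Ilnicka, Krawczyk and Robens \cite{IKR,IKRlong} scanned the model against theoretical, collider and astrophysical constraints. They found that the relic density requires $M_H\gtrsim45\GeV$, that nearly degenerate spectra are preferred, and they proposed five benchmarks. The same lower limit was obtained in \cite{Belyaev}. Recent scans include the LZ results \cite{LRR,Robens,BG}. They retain the Higgs resonance region just below $M_h/2$, also when the other dark scalars are heavy. The latest of them \cite{BG} starts at $M_H=50\GeV$ and takes the diphoton rate from ATLAS alone.

It is well known that a light $H$ suppresses $h\to\gamma\gamma$ \cite{Arhrib,SK,KSSS}, and the leading two-loop corrections have been found to increase this effect \cite{ABK}. The work closest to ours is that of B\'elanger, Dumont, Ellwanger, Gunion and Kraml \cite{BDEGK}. They noted that the invisible width ties the $hH^+H^-$ coupling to the dark masses. They also forecast that a photon coupling above $0.95$ of its SM value would exclude $M_H<10\GeV$.

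We build on this observation and maximise the diphoton rate exactly over all parameters. A photon coupling above $0.95$ turns out to exclude the whole range up to $45.6\GeV$, and the combined LHC data reach $62\GeV$. The resulting limit is higher than the relic density bound and does not assume thermal freeze-out. We also obtain upper limits on $\Mc$ for every $M_H$. No scan is involved, and all numbers follow from the formulae given below. The statistical strength of the limits is moderate, as discussed in section~\ref{sec:rel}.

\section{The Model}

We use the notation of \cite{IKR}. With the SM-like doublet $\phi_S$ and the dark doublet $\phi_D$, the potential is
\begin{align}
V={}&-\tfrac12\big[m_{11}^2\,\phi_S^\dagger\phi_S+m_{22}^2\,\phi_D^\dagger\phi_D\big]
+\tfrac{\lam_1}{2}(\phi_S^\dagger\phi_S)^2+\tfrac{\lam_2}{2}(\phi_D^\dagger\phi_D)^2
+\lam_3(\phi_S^\dagger\phi_S)(\phi_D^\dagger\phi_D)\nonumber\\
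&+\lam_4|\phi_S^\dagger\phi_D|^2+\tfrac{\lam_5}{2}\big[(\phi_S^\dagger\phi_D)^2+\text{h.c.}\big].
\end{align}
Only $\phi_S$ has a vacuum expectation value, $v=246.22\GeV$. The masses are $M_h^2=m_{11}^2=\lam_1v^2$ and
\begin{equation}
\Mc^2=\tfrac12(\lam_3v^2-m_{22}^2),\qquad M_H^2=\tfrac12(\lam_{345}v^2-m_{22}^2),\qquad M_A^2=M_H^2-\lam_5v^2,
\end{equation}
where $\lam_{345}=\lam_3+\lam_4+\lam_5$. We take $H$ to be the lightest dark scalar and use $M_H,M_A,\Mc,\lam_2,\lam_{345}$ as free parameters. The $hH^+H^-$ coupling is then fixed by
\begin{equation}\label{eq:l3}
\tfrac12\lam_3v^2=\Mc^2-M_H^2+\tfrac12\lam_{345}v^2 .
\end{equation}

\section{Analytic Procedure}

\subsection{Constraints}

Our limits rest on the following inputs. The limit on $M_H$ needs only the first three experimental ones.

\paragraph{Theoretical constraints} (as in \cite{IKR,IKRlong}):
\begin{itemize}
\item positivity, which implies $\lam_{345}>-\sqrt{\lam_1\lam_2}$;
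\item perturbativity, which implies $\lam_3\le4\pi$ and $\lam_2\le4\pi/3$;
\item the inert vacuum condition $m_{22}^2/\sqrt{\lam_2}\le m_{11}^2/\sqrt{\lam_1}$.
\end{itemize}
Together they give
\begin{equation}\label{eq:b}
-\tfrac12\lam_{345}v^2<b,\qquad \tfrac12m_{22}^2\le b,\qquad b\equiv vM_h\sqrt{\pi/3}=3.152\times10^4\GeV^2 .
\end{equation}

\paragraph{Experimental constraints:}
\begin{itemize}
\item $M_h=125.1\GeV$, for which the SM width is $\Gamma_{\rm SM}=4.1$ MeV \cite{YR4}.
\item $\Mc\ge M_0$. Following \cite{IKR} we take $M_0=70\GeV$ from LEP \cite{PT}, and we also show larger values.
\item The diphoton signal strengths $\mgg=1.04^{+0.10}_{-0.09}$ (ATLAS \cite{ATLASgg}), $1.12\pm0.09$ (CMS \cite{CMSgg}) and $1.14^{+0.19}_{-0.18}$ (Run 1 \cite{Run1}). The 2026 combinations \cite{ATLAS26,CMS26} do not update the diphoton analyses.
\item Only where stated, the LZ limit \cite{LZ}. For $M_H\ge57\GeV$ we use the weaker condition $\xi\sigma_{\rm SI}\le10^{-46}\,{\rm cm}^2\times M_H/{\rm TeV}$, where $\xi$ is the dark matter fraction in $H$.
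\end{itemize}

We test values of $\mgg$ below the measured ones, and therefore combine the three measurements with their downward errors. We treat a component $0.06$ as fully correlated, which is the size of the theory error in the Run 2 analyses. The uncorrelated variances are then $0.0045$, $0.0045$ and $0.0288$. The weighted mean is
\begin{equation}\label{eq:data}
\mgg=1.084\pm0.075 .
\end{equation}
Using the unrounded values $1.0843$ and $0.0754$, we require $\mgg\ge\mu_0$ with
\begin{equation}\label{eq:mu0}
\mu_0=0.960\quad(\text{one-sided 95\% CL}),\qquad \mu_0=0.9335\quad(2\sigma).
\end{equation}
The test is one-sided because a given mass hypothesis predicts only an upper bound on $\mgg$. The $2\sigma$ level is the one adopted in \cite{IKR}.

\subsection{Setup}

At leading order Higgs production is SM-like, and \cite{Arhrib,SK}
\begin{equation}\label{eq:mu}
\mgg=\frac{(1-g/a)^2}{1+(\Gamma_{HH}+\Gamma_{AA})/\Gamma_{\rm SM}},\qquad
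g=\frac{\lam_3v^2}{2\Mc^2}\,A_0(\tau),\qquad \tau=\frac{M_h^2}{4\Mc^2}.
\end{equation}
Here $-a$ is the SM amplitude. The $W$ and top loops contribute $-8.33$ and $+1.84$, and we set $a=6.5$. We neglect the effect of the $\gamma\gamma$ and $Z\gamma$ modes on the total width, as their SM branching ratios add up to $0.4\%$. The remaining ingredients are
\begin{equation}
A_0(\tau)=\frac{\arcsin^2\!\sqrt\tau-\tau}{\tau^2},\qquad
\Gamma_{HH}=\frac{\lam_{345}^2v^2}{32\pi M_h}\sqrt{1-\frac{4M_H^2}{M_h^2}},
\end{equation}
and the width $\Gamma_{AA}\ge0$ of $h\to AA$. Each width vanishes when the decay is closed. The variable $\tau$ ranges over $0<\tau\le\tau_0\equiv M_h^2/(4M_0^2)$. For $M_0=70\GeV$ one has $\tau_0=0.7985$, $A_0(\tau_0)=0.6636$ and $A_0'(\tau_0)=1.091$.

We need one property of $A_0$. The series $\arcsin^2\!\sqrt\tau=\sum_{k\ge1}(4\tau)^k/\big[2k^2\binom{2k}{k}\big]$ gives
\begin{equation}\label{eq:series}
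A_0(\tau)=\sum_{n\ge0}a_n\tau^n,\qquad a_0=\frac13,\qquad
\rho_n\equiv\frac{a_n}{a_{n-1}}=\frac{n+1}{n+2}\cdot\frac{2n+2}{2n+3}.
\end{equation}
The ratios $\rho_n$ increase from $\rho_1=8/15$ towards $1$. In particular $A_0$ is increasing, and comparison with a geometric series yields
\begin{equation}\label{eq:geo}
\frac1{A_0(\tau)}\le3\Big(1-\frac{8}{15}\tau\Big).
\end{equation}

\section{Allowed Parameter Space of IDM}

We first explain why the existing lower limit on $M_H$ is incomplete. We then treat the low mass region and the general case.

\subsection{A gap in the relic density limit}\label{sec:gap}

The relic density exceeds the observed value when a light $H$ annihilates too slowly. It is small again, however, if $H$ is very light, as for neutrinos \cite{GZ,CM}. A real scalar which decouples while relativistic has the yield $n/s=45\zeta(3)/(2\pi^4g_s)$, where $g_s\ge3.9$ counts the entropy degrees of freedom at decoupling. Later decoupling or further annihilation can only lower the yield. Hence
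\begin{equation}
\Omega h^2\le\frac{0.0762}{g_s}\,\frac{M_H}{\rm eV}\le0.0196\,\frac{M_H}{\rm eV},
\end{equation}
and the condition $\Omega h^2\le0.1241$ of \cite{IKR} holds for every $M_H\le6$ eV.

The other constraints of \cite{IKR} do not remove this range. Take $M_H\le6$ eV, $M_A=\Mc=400\GeV$, $\lam_{345}=0$ and $\lam_2=0.1$. Then $\lam_3=5.28$, $\lam_4=\lam_5=-2.64$ and $m_{22}^2\le0$, so positivity, perturbativity and the vacuum condition hold. All eigenvalues of the scattering matrix \cite{GI} are below $8.5$ in modulus, well within $8\pi$. The oblique parameters \cite{BHR} are $T=0$ and $S\simeq-5/(72\pi)=-0.02$. No decay of $W$, $Z$ or $h$ into a dark pair occurs at tree level. The heavy states lie beyond the recasts \cite{LGE,Belanger15}, and nuclear recoil searches are blind to eV masses. Finally $\mgg=0.899$, which is within about $0.01$ of the value for benchmark I of \cite{IKR}.

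This point is finely tuned, and a flat scan cannot find it. We do not claim that it passes further tests such as stellar cooling. It shows that an upper limit on the relic density does not bound $M_H$ from below. The limit derived next has no such gap.

\subsection{Low mass region}

For $M_H<M_h/2$ we define
\begin{equation}
y=\frac{4M_H^2}{M_h^2},\qquad\beta=\sqrt{1-y},\qquad\ell=\frac{2\lam_{345}}{\lam_1},\qquad
c=\frac{M_h^3}{128\pi v^2\,\Gamma_{\rm SM}}=19.59 ,
\end{equation}
so that $\Gamma_{HH}/\Gamma_{\rm SM}=c\beta\ell^2$. By eq.~(\ref{eq:l3}), $g=G(y,\tau)+\ell\,\tau A_0(\tau)$ with
\begin{equation}\label{eq:G}
G(y,\tau)=(1-y\tau)A_0(\tau)=\frac13+\sum_{n\ge1}a_{n-1}(\rho_n-y)\,\tau^n .
\end{equation}

\paragraph{The coupling $\lam_{345}$.} Put $p=1-G/a$ and $q=\tau A_0/a$. Both are positive, since $G\le A_0(\tau_0)<a$. Dropping $\Gamma_{AA}$ in eq.~(\ref{eq:mu}) and using the Cauchy--Schwarz inequality, we get
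\begin{equation}\label{eq:CS}
\mgg\le\frac{(p-q\ell)^2}{1+c\beta\ell^2}\le p^2+\frac{q^2}{c\beta}.
\end{equation}
Equality holds for $M_A\ge M_h/2$ and $\ell=-q/(c\beta p)$. A negative $\lam_{345}$ raises the diphoton amplitude, but the invisible width cancels almost all of the gain. The bound is valid for every real $\lam_{345}$, including values that reverse the sign of the amplitude. Its right-hand side increases with $y$, and $q$ increases with $\tau$.

\paragraph{The charged mass.} If $y\le8/15$, that is $M_H\le\sqrt{2/15}\,M_h=45.68\GeV$, no term in eq.~(\ref{eq:G}) is negative. Then $G\ge1/3$ for every $\Mc$, and
\begin{equation}\label{eq:light}
\mgg\le\Big(1-\frac1{3a}\Big)^2+\frac{q(\tau_0)^2}{c\sqrt{7/15}}\le0.9006 .
\end{equation}

Now let $8/15<y<1$, and let $N$ be the first index with $\rho_N\ge y$. Then
\begin{equation}
\tau^{1-N}\,\partial_\tau G=\sum_{n\ge1}n\,a_{n-1}(\rho_n-y)\,\tau^{n-N}.
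\end{equation}
The terms with $n<N$ have negative coefficients and negative powers of $\tau$. The others have non-negative coefficients and non-negative powers. The sum is therefore increasing in $\tau$. Consequently, if $\partial_\tau G\le0$ at $\tau_0$, then $G$ decreases on the whole interval $(0,\tau_0]$. For $M_0=70\GeV$ this happens when
\begin{equation}
y\ge\frac{A_0'(\tau_0)}{A_0(\tau_0)+\tau_0A_0'(\tau_0)}=0.711,
\end{equation}
which holds for $M_H\ge52.8\GeV$. The same mass range works for any larger $M_0$, since the interval only shrinks. In this range both $p$ and $q$ are largest at $\tau=\tau_0$.

\paragraph{Result.} Let $52.8\GeV\le M<M_h/2$ and $M_0\ge70\GeV$. Since the bound (\ref{eq:CS}) increases with $y$, the maximum of $\mgg$ over all points with $0\le M_H\le M$ and $\Mc\ge M_0$ is
\begin{equation}\label{eq:U}
\boxed{\;U(M)=\left[1-\Big(1-\frac{M^2}{M_0^2}\Big)\frac{A_0(\tau_0)}{a}\right]^2
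+\frac{\tau_0^2\,A_0(\tau_0)^2}{a^2\,c\,\sqrt{1-4M^2/M_h^2}}\;}
\end{equation}
It is attained at $M_H=M$ and $\Mc=M_0$, under the equality conditions of eq.~(\ref{eq:CS}). Table~\ref{tab:U} lists its values.

\begin{table}[h]
\centering\small
\begin{tabular}{lcccccc}
\hline\hline
$M$ [GeV] & 45.6 & 55 & 57 & 60 & 62 & 62.5\\
\hline\hline
$M_0=70\GeV$ & 0.9006 & 0.9241 & 0.9332 & 0.9478 & 0.9590 & 0.9675\\
$M_0=80\GeV$ & 0.9003 & 0.9176 & 0.9230 & 0.9316 & 0.9380 & 0.9416\\
$M_0=100\GeV$ & 0.9002 & 0.9105 & 0.9133 & 0.9177 & 0.9209 & 0.9223\\
\hline
deviation for $M_0=70\GeV$ & $2.4\sigma$ & $2.1\sigma$ & $2.0\sigma$ & $1.8\sigma$ & $1.7\sigma$ & $1.5\sigma$\\
\hline
\end{tabular}
\caption{Upper bound on $\mgg$ for $M_H\le M$ and $\Mc\ge M_0$. The first column uses eq.~(\ref{eq:light}) and the others eq.~(\ref{eq:U}). The last row gives the distance from eq.~(\ref{eq:data}).}
\label{tab:U}
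\end{table}

Comparing with eq.~(\ref{eq:mu0}), we obtain
\begin{equation}\label{eq:limit}
M_H>62\GeV\quad(95\%\ \text{CL}),\qquad M_H>57\GeV\quad(2\sigma).
\end{equation}
These limits hold for all $M_A$, $\lam_2$ and $\lam_{345}$, and they exclude the window of section~\ref{sec:gap}. For $\Mc\ge100\GeV$ the whole range $M_H\le62.5\GeV$ is excluded at more than $2\sigma$. This covers the part of the resonance region below the pole in which the charged scalar is heavy, which is retained in \cite{LRR,BG}.

The theoretical constraints cannot strengthen eq.~(\ref{eq:limit}). For $M=57$ and $62\GeV$ the maximum lies at $\lam_{345}=-0.0014$ and $-0.0042$. With $M_A=63\GeV$ and $\lam_2=0.1$ these points have small couplings, a positive quartic potential and $m_{22}^2<0$. They also evade the LEP recast \cite{LGE}, since $M_A-M_H<8\GeV$.

\subsection{General case}

We now allow any $M_H$ and define $\eta=a(1-\sqrt{\mu_0})$. This equals $0.1313$ at 95\% CL and $0.2198$ at $2\sigma$. In both cases $3\eta<1$, which is what makes the following bounds possible.

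By eq.~(\ref{eq:mu}), $\mgg\ge\mu_0$ requires either $g\le\eta$ or $g\ge2a-\eta$. The vacuum condition removes the second branch (cf.~\cite{SK}). Indeed, eq.~(\ref{eq:b}) gives
\begin{equation}
g=\Big(1+\frac{m_{22}^2}{2\Mc^2}\Big)A_0(\tau)\le\Big(1+\frac{b}{M_0^2}\Big)A_0(\tau_0)<5 .
\end{equation}
Thus $\frac12\lam_3v^2\le\eta\Mc^2/A_0(\tau)$. Inserting eqs.~(\ref{eq:l3}) and (\ref{eq:geo}), we find
\begin{equation}\label{eq:master}
\boxed{\;(1-3\eta)\,\Mc^2\le M_H^2-\tfrac12\lam_{345}v^2-\tfrac25\,\eta\,M_h^2\;}
\end{equation}

\paragraph{Without astrophysical data.} Equations (\ref{eq:master}) and (\ref{eq:b}) give the first of the two bounds
\begin{equation}
\Mc-M_H\le\sqrt{\frac{M_H^2+b}{1-3\eta}}-M_H,\qquad
\Mc-M_H\le\sqrt{M_H^2+b+2\pi v^2}-M_H .
\end{equation}
The second follows from eq.~(\ref{eq:l3}) and $\lam_3\le4\pi$. The first right-hand side is convex in $M_H$ and the second is decreasing. The smaller of the two is therefore largest either at the lower limit (\ref{eq:limit}) or where they cross, at $\Mc^2=2\pi v^2/(3\eta)$. At the lower limit it equals $180\GeV$ ($263\GeV$ at $2\sigma$), and at the crossing $239\GeV$ ($354\GeV$). Hence
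\begin{equation}\label{eq:split}
\Mc-M_H<240\GeV\quad(95\%\ \text{CL}),\qquad \Mc-M_H<355\GeV\quad(2\sigma).
\end{equation}
For comparison, the theoretical constraints, unitarity and the oblique parameters admit a splitting of $540\GeV$. An example is $M_H=60\GeV$, $M_A=\Mc=600\GeV$, $\lam_{345}=0$, $\lam_2=0.1$.

\paragraph{With direct detection.} The tree-level cross section is \cite{BHR}
\begin{equation}
\sigma_{\rm SI}=\frac{\lam_{345}^2f_N^2m_N^4}{4\pi M_h^4(M_H+m_N)^2},\qquad f_N=0.3 .
\end{equation}
For $M_H\ge57\GeV$ the LZ condition then gives $\frac12|\lam_{345}|v^2\le0.014\,M_H^2/\sqrt\xi$. For $\xi=1$, which corresponds to the unrescaled limit used in \cite{IKR}, eq.~(\ref{eq:master}) implies
\begin{equation}\label{eq:ratio}
\Mc<1.30\,M_H\quad(95\%\ \text{CL}),\qquad \Mc<1.73\,M_H\quad(2\sigma).
\end{equation}
For $\xi\ge0.01$ the factors become $1.38$ and $1.83$. The preference for degenerate masses seen in \cite{IKR} thus becomes an inequality between $\Mc$ and $M_H$.

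If $H$ makes up all dark matter and is lighter than the $W$ boson, the full eq.~(\ref{eq:master}) gives $\Mc<98\GeV$ at 95\% CL ($124\GeV$ at $2\sigma$). At the first of these levels, the charged scalar of this scenario is within the kinematic reach of LEP.

\subsection{Reliability of the limits}\label{sec:rel}

\paragraph{Higher orders.} Like \cite{IKR}, we work at leading order. A $5\%$ error on $g/a$ moves the two limits in eq.~(\ref{eq:limit}) by about $0.4$ and $0.7\GeV$.

The coupling $\lam_2$ deserves a separate check, since it may be large and is absent at leading order. At first order in $\lam_2$ it enters through tadpole corrections to the masses and bubble corrections to the $h$ vertices. Let
\begin{equation}
L_j=\ln\frac{M_j^2}{Q^2},\qquad t_j=M_j^2(L_j-1),\qquad B=-\int_0^1\!dx\,\ln[1-4\tau x(1-x)],
\end{equation}
where $Q$ is the renormalisation scale, and put $\Delta=\Mc^2-M_H^2$. The mass shifts are
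\begin{equation}
\delta\Mc^2=\frac{\lam_2}{32\pi^2}(4t_\pm+t_H+t_A),\qquad \delta M_H^2=\frac{\lam_2}{32\pi^2}(2t_\pm+3t_H+t_A).
\end{equation}
The $A$ loop cancels in their difference, and likewise in the difference of the two vertices. At $\lam_{345}=0$ the remaining bubble shifts $\frac12v^2(\lam_3-\lam_{345})$ by $\lam_2\Delta(L_\pm-B)/(16\pi^2)$. In terms of pole masses and of the vertices for an on-shell $h$, eq.~(\ref{eq:l3}) therefore becomes
\begin{equation}
\tfrac12v^2\big(\lam_3^{\rm eff}-\lam_{345}^{\rm eff}\big)=\Delta+\frac{\lam_2}{16\pi^2}\Big[(1-B)\,\Delta-M_H^2\ln\frac{\Mc^2}{M_H^2}\Big],
\end{equation}
in which $Q$ has cancelled. At $\Mc=70\GeV$ one has $B=0.889$. For $\lam_2=4\pi/3$ the correction is then $-22\GeV^2$ at $M_H=62\GeV$ and $-31\GeV^2$ at $57\GeV$. It lowers the limits by less than $0.3\GeV$. For $\Mc\gg M_h$ we have $B\to0$ and the bracket is non-negative, so the correction strengthens the bounds.

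This is not a complete two-loop calculation. In particular, the endpoint of eq.~(\ref{eq:split}) has $\lam_3=4\pi$, and its value should be read as a leading-order one.

\paragraph{Statistics.} Equations (\ref{eq:light}), (\ref{eq:U}) and (\ref{eq:master}) hold whatever the measured rate is, but the numerical limits depend on it. They benefit from a central value $1.1\sigma$ above the SM. With the same error and a central value of $1$ there would be no 95\% CL limit, and ATLAS alone gives none at $2\sigma$. The more cautious CL$_s$ prescription excludes $M_H\le45.6\GeV$ at $94\%$. On the other hand, treating the three measurements as uncorrelated would give $1.087\pm0.060$ and raise the exclusion of this range from $2.4\sigma$ to $3.1\sigma$. An official ATLAS--CMS combination should eventually replace eq.~(\ref{eq:data}), and only $\mu_0$ would have to be changed.

\section{Benchmarks}

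Table~\ref{tab:bp} applies the results to the five benchmarks of \cite{IKR}. For each we give the largest diphoton rate over its range of $\lam_{345}$. For benchmark I this follows from eq.~(\ref{eq:CS}). For the others it is eq.~(\ref{eq:mu}) at the most negative $\lam_{345}$.

Only benchmark IV, which is nearly degenerate, survives at 95\% CL. Benchmarks I and II are also excluded at $2\sigma$, the latter marginally. The last row shows how far $\Mc$ must at least be lowered if $M_H$ is kept and $\lam_{345}=0$. Benchmark I cannot be rescued at 95\% CL by changing the other parameters.

\begin{table}[h]
\centering\small
\begin{tabular}{lccccc}
\hline\hline
BP & I & II & III & IV & V\\
\hline\hline
$M_H$ [GeV] & 57.5 & 85.5 & 128 & 363 & 311\\
$\Mc$ [GeV] & 123 & 140 & 176 & 374 & 447\\
largest $|\lam_{345}|$ & 0.015 & 0.015 & 0.05 & 0.25 & 0.19\\
largest $\mgg$ & 0.909 & 0.932 & 0.954 & 1.000 & 0.950\\
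deviation from eq.~(\ref{eq:data}) & $2.3\sigma$ & $2.0\sigma$ & $1.7\sigma$ & $1.1\sigma$ & $1.8\sigma$\\
95\% CL upper limit on $\Mc$ [GeV] & excluded & 104 & 161 & 465 & 398\\
\hline
\end{tabular}
\caption{The benchmarks of \cite{IKR} confronted with the diphoton rate. The last row follows from eq.~(\ref{eq:limit}) and from eq.~(\ref{eq:master}) at $\lam_{345}=0$.}
\label{tab:bp}
\end{table}

\section{Conclusions}

The relic density leaves a window at eV masses and so gives no absolute lower limit on the dark scalar mass. The diphoton rate provides one. At leading order its exact maximum for light $H$ is given by eq.~(\ref{eq:U}). With present data this raises the lower limit from $45\GeV$ to $62\GeV$ at 95\% CL ($57\GeV$ at $2\sigma$), without any cosmological assumption. The same data restrict the charged scalar to lie within $240\GeV$ of $H$, and below $1.3\,M_H$ if $H$ is all of the dark matter. These exclusions are at the level of $1.6$--$2.4\sigma$. Since $\mgg$ cannot exceed $0.901$ for $M_H\le45.6\GeV$, nor $0.96$ for $M_H\le62\GeV$, more precise LHC measurements will test the low mass region directly.

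\end{document}
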